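\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{center}
{\bf\large Regular Two-Dimensional Models with Effective Mass:\\
Exact Solution without Separation of Variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\hspace*{0.5in}
\begin{minipage}{5.0in}
{\small Point transformations with energy-dependent coupling constants are applied to a two-dimensional potential of Morse type without singular lines. An eight-parameter family of models with position-dependent mass is obtained, in which the mass and the potential are real-analytic on the whole plane. All bound states are found, including those embedded in the continuum, and the list is proved to be complete. Separation of variables at these energies is proved to be impossible in any coordinates. The family contains bounded masses with energy levels in closed form, as well as masses for which no potential at all is separable.}
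\end{minipage}

\section{Introduction}

Schr\"odinger operators with position-dependent mass (PDM) serve as effective Hamiltonians for semiconductors \cite{roos}, quantum dots \cite{serra} and motion in curved spaces \cite{QT}. Their exact solutions have been sought mainly by point transformations \cite{gonul}, \cite{mustafa} and by supersymmetrical intertwining relations \cite{quesne}, \cite{CIN}. The models solved in these works, and in recent ones such as \cite{quesne26}, \cite{jafarov}, are one-dimensional or separate in suitable coordinates.

Ioffe, Nishnianidze and Vereshagin \cite{INV} described all point transformations from the two-dimensional constant mass equation to a PDM equation, and used them to generate solvable models. Their construction has two limitations. First, the logarithm of the mass is harmonic. Hence a smooth mass on the whole plane which is bounded, or bounded away from zero, must be constant. Second, the transformations preserve separability, and every example of \cite{INV} separates in the initial coordinates.

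A known remedy for the first limitation is to let the coupling constants depend on the energy. This is the St\"ackel transform, or coupling constant metamorphosis \cite{HGDR} - \cite{LMZ}. To remove the second one, a nonseparable initial model is needed, solvable for continuous ranges of its couplings. The nonseparable solvable models with bound states known to us are of Calogero--Sutherland type \cite{IM} - \cite{vDE}, among them the two-dimensional Morse, P\"oschl--Teller and Scarf II potentials \cite{IN} - \cite{IKN}. All of them have inverse-square singularities along lines. The open Toda chain is regular, but it has no bound states.

Here both limitations are removed without introducing singularities. We find all bound states of the potential
\be
\frac14\bigl(e^{2x_1}+e^{2x_2}\bigr)-\Bigl(a+\frac12\Bigr)\bigl(e^{x_1}-e^{x_2}\bigr)-\frac{k(k+1)}{2\cosh^2\frac{x_1-x_2}{2}} \label{pot}
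\ee
for arbitrary real couplings. From it we build a family of PDM models, determine their entire point spectrum, and prove that they do not separate. To our knowledge, these are the first real, nonsingular and nonseparable models on the plane with a nonempty point spectrum which is known completely. This applies already to the case of constant mass.

The potential (\ref{pot}) arises from the singular two-dimensional Morse potential by the shift $x_2\to x_2+i\pi$; real forms of this kind are considered in \cite{OS}. Its formal integrability is therefore not new. In particular, the identities (\ref{int}) and (\ref{quad}) below are continuations of those of Cannata, Ioffe and Nishnianidze \cite{double}, based on \cite{AIN}. The bound states of the singular model, however, become nonnormalizable under the shift. The new elements are the ground state (\ref{Om}), the spectrum, the proofs of completeness and nonseparability, and the resulting PDM models.

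Section 2 sets up the transformation and the criterion of separability. The initial problem is solved in Section 3, and the main result on PDM models is derived in Section 4. Examples are collected in Section 5.

\section{Formulation of the method}

Consider a constant mass equation in which the energy is multiplied by a positive function $\mu$:
\be
\bigl(-\Delta+F(\vec x)\bigr)\Psi(\vec x)=0;\qquad F\equiv V-E\mu;\qquad \Delta\equiv\p_1^2+\p_2^2. \label{init}
\ee
The case $\mu=1$ is that of \cite{INV}. We look for coordinates $\vec y(\vec x)$ and a factor $g>0$, both independent of $E$, such that the substitution $\Psi=g\widetilde\Psi$ and division by a function turn (\ref{init}) into
\be
\mathcal H\widetilde\Psi\equiv\Bigl(-\p_{y_i}\frac{1}{M}\p_{y_i}+U\Bigr)\widetilde\Psi=E\widetilde\Psi. \label{pdm}
\ee
Repeated indices are summed. Other orderings of the kinetic term \cite{roos} change only $U$, by a known function.

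The term with $E$ shows that the divisor is $\mu g$. The second derivatives give $(\p_iy_j)(\p_iy_l)=(\mu/M)\delta_{jl}$. Up to a reflection, $\zeta=y_1+iy_2$ is therefore a holomorphic function of $z=x_1+ix_2$, and $\mu^{-1}\Delta=M^{-1}\Delta_y$. The first derivatives fix $g$ up to a constant, and the remaining terms fix $U$:
\be
M=\mu\Bigl|\frac{dz}{d\zeta}\Bigr|^2;\qquad g=M^{-1/2};\qquad U=\frac{V}{\mu}-M^{-1/2}\Delta_yM^{-1/2}. \label{MU}
\ee
(The last term equals $-M^{-1}\Delta_yg/g$; the factor $M^{-1}$ is missing in the corresponding formula of \cite{INV}.) For a one-to-one map, $\int|\widetilde\Psi|^2d^2y=\int\mu|\Psi|^2d^2x$. We shall take $\vec y=\vec x$ and $M=\mu$. Any one-to-one conformal map then produces a unitarily equivalent model.

The same calculation gives the classical criterion of separability (see \cite{miller}). An equation separates on an open set if some coordinates, a common factor in the wave function and division by a function reduce its operator to a sum of two one-dimensional Schr\"odinger operators. This property is shared by (\ref{init}) and (\ref{pdm}). By the above, the coordinates must be conformal, and
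\be
|dz/d\zeta|^2F=F_1(y_1)+F_2(y_2). \label{sep}
\ee
Separation by means of an ignorable coordinate leads to the particular case $F_2=0$. Let us apply $\p_{y_1}\p_{y_2}=i(\p_\zeta^2-\p_{\zeta^*}^2)$ to (\ref{sep}), and put $R(z)=(dz/d\zeta)^2\neq0$ and $\widetilde R(z^*)=R(z)^*$. This gives the Bertrand--Darboux equation
\be
FR''+3F_zR'+2F_{zz}R=F\widetilde R''+3F_{z^*}\widetilde R'+2F_{z^*z^*}\widetilde R. \label{BD}
\ee

\section{Solution of the initial problem}

We use the notation $x_{1,2}=X\pm Y$, $\p_\pm=\p_1\pm\p_2$, and
\[
u=e^{x_1};\quad v=e^{x_2};\quad \tau=\frac{u-v}{u+v}=\tanh Y;\quad w=\frac{uv}{(u+v)^2}=\frac{1}{4\cosh^2Y}.
\]
Then $\tau^2=1-4w$, $\p_+\tau=0$, $\p_-\tau=4w$ and $\p_1w=-\p_2w=-\tau w$. With $b=a+1/2$, put
\[
V_1=\frac{u^2}{4}-bu;\quad V_2=\frac{v^2}{4}+bv;\quad W=V_1+V_2;\quad G=V_2-V_1,
\]
and $h_i=-\p_i^2+V_i$, $h=h_1+h_2$. The Hamiltonian with potential (\ref{pot}) is
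\be
H(a,k)=h-2k(k+1)w. \label{H}
\ee
It is invariant under $k\to-1-k$, and also under $a\to-1-a$ combined with $x_1\leftrightarrow x_2$. The numbers $a,k$ are real, except in the last paragraph of this Section.

\medskip
{\bf I. Operator identities.} Let $A_1=\p_1+u/2-a$, $A_2=\p_2-v/2-a$ and $A=A_1A_2$. Define
\begin{align*}
P(a,k)&=A-k(k+1)w;\\
Q(a,k)&=(\p_+-k)(\p_-+k\tau)+G=D+kN-k^2\tau,
\end{align*}
where $D=h_2-h_1=\p_+\p_-+G$ and $N=\tau\p_+-\p_-=-N^\dagger$. These operators satisfy
\begin{gather}
H(a-1,k)P=PH(a,k);\qquad H(a,k-1)Q=QH(a,k); \label{int}\\
Q^\dagger Q+4P^\dagger P=(H+k^2)^2+4a^2(H+a^2). \label{quad}
\end{gather}
For completeness, we verify them in the present form.

One has $A_i^\dagger A_i=h_i(a)+a^2$ and $A_iA_i^\dagger=h_i(a-1)+a^2$, so that $h(a-1)A=Ah(a)$. The first relation (\ref{int}) thus reduces to $h(a-1)w-wh(a)=2[A,w]$. Both sides equal $-2(\p_1^2w)-2(\p_1w)\p_-+(u-v)w$.

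In the second relation, $Q-G$ intertwines the Hamiltonians with $W$ omitted, by the P\"oschl--Teller factorization in $Y$. Since $[-\Delta,G]=[\p_+\p_-,W]$, what remains is the function $k(4wG+\p_-W-\tau\p_+W)$. It vanishes because
\begin{gather*}
G=b(u+v)-\tfrac14(u^2-v^2);\qquad \p_+W=\tfrac12(u^2+v^2)-b(u-v);\\
\p_-W=\tfrac12(u^2-v^2)-b(u+v).
\end{gather*}

Finally, using $[N,\tau]=-4w$ and $D^2+4h_1h_2=h^2$, the difference of the two sides of (\ref{quad}) becomes
\begin{gather*}
k[D,N]-k^2\bigl(\{D,\tau\}+N^2+2h\bigr)-k(k+1)B;\\
B\equiv4(A^\dagger w+wA)-2\{h,w\}-8a^2w.
\end{gather*}
It is zero, since
\begin{align*}
[D,N]&=4w\p_+^2-(\tau\p_+G-\p_-G)=4w\p_+^2-uv;\\
\{D,\tau\}+N^2+2h&=(\tau^2-1)\p_+^2+2(\tau G+W)=-4w\p_+^2+uv;\\
B&=\{4\p_1\p_2+2\Delta,w\}-w\bigl(2uv+4b(u-v)+4W\bigr)=4w\p_+^2-uv.
\end{align*}

By (\ref{int}) and (\ref{quad}), the operator
\be
I(a,k)\equiv P^\dagger P-a^2H-a^4=\tfrac14\bigl[(H+k^2)^2-Q^\dagger Q\bigr] \label{I}
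\ee
commutes with $H$. The first symmetry of $H$ preserves $P$ and takes $Q(a,k)$ to $Q^\dagger(a,k+1)$. The second one changes the sign of $Q$ and takes $P(a,k)$ to $P^\dagger(a+1,k)$. Hence both preserve $I$, and
\be
\begin{aligned}
PP^\dagger&=I(a-1,k)+a^2H(a-1,k)+a^4;\\
QQ^\dagger&=\bigl(H(a,k-1)+k^2\bigr)^2-4I(a,k-1).
\end{aligned}\label{rev}
\ee
In particular, $P$ and $Q$ intertwine the operators $I$ as well.

\medskip
{\bf II. Decay of bound states.} Let $\rho=1+u+v$, and let $\cS$ be the space of smooth functions with $\rho^j\p^\alpha\psi\in L^2$ for all $j,\alpha$. All our operators preserve $\cS$, and integration by parts is legitimate there. For real $F$ and a real compactly supported $\eta$, any solution of $(-\Delta+F)\psi=0$ obeys
\be
\int\bigl(|\nabla(\eta\psi)|^2+F\eta^2|\psi|^2\bigr)d^2x=\int|\nabla\eta|^2|\psi|^2d^2x. \label{cut}
\ee
For the equation $H\psi=\epsilon\psi$ one has $F\geq\rho^2/16-C$. Take $\eta=\rho^j\theta(\vec x/L)$ with a smooth cutoff $\theta$, and let $L\to\infty$. Since $|\nabla\rho|\leq\rho$, we obtain $\|\rho^{j+1}\psi\|\leq C_j\|\rho^j\psi\|$. On a unit disc $\rho$ varies by a bounded factor, and $|\p^\alpha F|\leq C_\alpha\rho^2$. Interior elliptic estimates therefore give $\|\rho^j\p^\alpha\psi\|\leq C_{j\alpha}\|\psi\|$.

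Fix a real $\epsilon$, and let $\cE(a,k)$ be the Hilbert space of $L^2$ solutions of $H(a,k)\psi=\epsilon\psi$. We have shown that $\cE(a,k)\subset\cS$. Moreover, $P$, $Q$, their adjoints and $I$ act as bounded operators between these spaces. No assumption is made on the position of $\epsilon$ relative to the continuum.

\medskip
{\bf III. Termination of the chains.} Denote by $\hat f$ the multiplication by $f$ followed by the orthogonal projection on the eigenspace. Differentiate the first relation (\ref{int}) in $a$ and the second in $k$, and take matrix elements between states of energy $\epsilon$. The terms with $\p_aP$ and $\p_kQ$ cancel, and on $\cE(a,k)$ we are left with
\be
\widehat{(u-v)}\,P=P\,\widehat{(u-v)};\qquad (2k-1)\,\hat w\,Q=(2k+1)\,Q\,\hat w. \label{HF}
\ee
The operator $\hat w$ is positive and injective. The virial relation $\langle\psi,[\p_+,H]\psi\rangle=0$ reads
\[
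(2a+1)\langle\psi,(u-v)\psi\rangle=\langle\psi,(u^2+v^2)\psi\rangle.
\]
Hence $\cE(-1/2,k)=0$, and otherwise $\widehat{(u-v)}$ is injective and has the sign of $2a+1$.

A bounded operator which intertwines two bounded self-adjoint operators also intertwines their spectral projections. It must vanish if one of the two is nonnegative, the other is nonpositive, and at least one is injective. Therefore (\ref{HF}) gives
\be
P\,\cE(a,k)=0\ \ \text{for } |a|\leq\tfrac12;\qquad Q\,\cE(a,k)=0\ \ \text{for } |k|\leq\tfrac12. \label{stop}
\ee

From now on let $a,k\geq-1/2$, as the symmetries allow. By (\ref{stop}), a finite product $Z$ of operators $Q$ annihilates $\cE(a,k)$. On this space $Z^\dagger Z$ is a nonzero polynomial in $I$. Thus $\cE(a,k)$ is a finite orthogonal sum of subspaces $\cE(a,k;r)$ on which $I=r$.

On such a subspace, $P^\dagger P$ and $Q^\dagger Q$ are the numbers
\[
p(a)=r+a^2\epsilon+a^4;\qquad q(k)=(\epsilon+k^2)^2-4r.
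\]
If $p(a)\neq0$, then by (\ref{rev}) $P$ maps $\cE(a,k;r)$ isomorphically onto $\cE(a-1,k;r)$, with inverse $P^\dagger/p(a)$. The analogous statement holds for $Q$. Suppose that $\cE(a,k;r)\neq0$. By (\ref{stop}), there are least integers $n,m\geq0$ with $p(a-n)=q(k-m)=0$, and they satisfy $a-n\geq-1/2$, $k-m\geq-1/2$. So $\cE(a,k;r)$ is the image of $\cE(a-n,k-m;r)$ under a product of operators $P^\dagger,Q^\dagger$, and the latter space consists of common zero modes of $P$ and $Q$.

\medskip
{\bf IV. Common zero modes.} For $k>-1$, consider the positive function
\be
\Omega(a,k)=\frac{(uv)^ae^{-(u+v)/2}}{(u+v)^k}\int_0^\infty\frac{e^{-t}\,t^k(t+u+v)^k}{(t+v)^{2a+1}}\,dt. \label{Om}
\ee
We claim that
\be
H(a,k)\Omega=\epsilon_0\Omega;\qquad \epsilon_0(a,k)=-a^2-(k-a)^2. \label{e0}
\ee
Put $\xi_1=u$, $\xi_2=-v$. After a shift of $t$,
\begin{gather*}
\Omega=\Phi\int_v^\infty e^{-t}t^{-2a-1}K\,dt;\\
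\Phi=(uv)^a(u+v)^{-k}e^{-(u-v)/2};\qquad K=(t+\xi_1)^k(t+\xi_2)^k.
\end{gather*}
Here $\p_i\ln\Phi=a-\xi_i/2-k\xi_i/(\xi_i-\xi_j)$ with $j\neq i$, which gives $(H-\epsilon_0)\Phi=-k(u-v)\Phi$. Let $\alpha_i=\xi_i/(t+\xi_i)$ and $s=\alpha_1+\alpha_2$. Then, with no summation,
\begin{gather*}
\p_iK=k\alpha_iK;\qquad \p_i\alpha_i=-t\p_t\alpha_i=\alpha_i(1-\alpha_i);\qquad t\p_tK=k(2-s)K;\\
\xi_i(1-\alpha_i)=t\alpha_i;\qquad \frac{\xi_1\alpha_1-\xi_2\alpha_2}{\xi_1-\xi_2}=s-\alpha_1\alpha_2.
\end{gather*}
These relations yield
\begin{align*}
(H-\epsilon_0)(\Phi K)&=-k\Phi K\Bigl[ks(s-2)+(2a+t)s+\sum_i\alpha_i(1-\alpha_i)\Bigr]\\
&=k\Phi\,e^tt^{2a+1}\,\p_t\bigl(e^{-t}t^{-2a}sK\bigr).
\end{align*}
For $k>2$ no boundary terms arise, and (\ref{e0}) follows. Since (\ref{Om}) and its derivatives are analytic in $k$, it holds for all $k>-1$.

Let $a,k\geq0$. Then $\Omega$ is normalizable exactly when
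\be
a<k<2a. \label{range}
\ee
To see the necessity, restrict the integral in (\ref{Om}) to $1<t<2$. This gives $\Omega\geq cu^{2a-k}$ on the half-strip $|Y|\leq1$, $u\leq1$, so that $k<2a$ is needed. Restricting it to $v<t<2v$ gives $\Omega\geq cv^{k-a}$ for $1\leq u\leq2$, $v\leq1$, so that $k>a$ is needed. Conversely, assume (\ref{range}). The inequalities $(t+u+v)^k\leq2^k\bigl(t^k+(u+v)^k\bigr)$ and $u+v\geq\sqrt{uv}$ give
\[
\Omega\leq Ce^{-(u+v)/2}\bigl[(uv)^{a-k/2}+u^av^{k-a}\bigr],
\]
which is square integrable with the measure $d^2x=du\,dv/(uv)$. In this case $\Omega\in\cS$. The right side of (\ref{quad}) vanishes at $H=\epsilon_0$, and therefore $P\Omega=Q\Omega=0$.

There are no other common zero modes. Indeed, let $a,k\geq-1/2$, and let $\psi\in\cE(a,k)$ be a nonzero one. From (\ref{quad}),
\be
\epsilon=-a^2-(k\pm a)^2\leq\epsilon_0(|a|,|k|). \label{upper}
\ee
On the other hand, for $a,k\geq0$ and any $\psi\in\cS$, the positivity of $\Omega$ gives
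\[
\langle\psi,(H-\epsilon_0)\psi\rangle\geq\int\Omega^2|\nabla(\psi/\Omega)|^2d^2x.
\]
This is the usual ground state identity for compactly supported $\psi$, extended by cutoffs and Fatou's lemma. Thus $H\geq\epsilon_0$, with equality only on multiples of $\Omega$.

If $k<0$, replacing $k$ by $|k|$ strictly lowers $\langle\psi,H\psi\rangle$. If $a<0$, then $H(a,|k|)$ is a proper convex combination of $H(|a|,|k|)$ and its mirror image $H(-1-|a|,|k|)$. Both are bounded below by $\epsilon_0(|a|,|k|)$. They cannot both attain this bound on $\psi$, since subtraction of the two equations would give $(u-v)\psi=0$. In either case $\epsilon>\epsilon_0(|a|,|k|)$, contrary to (\ref{upper}). Consequently $a,k\geq0$, the function $\psi$ is a multiple of $\Omega$, and (\ref{range}) holds.

\medskip
{\bf V. The spectrum.} By III and IV, every bound state is a combination of the functions
\be
\begin{aligned}
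\psi_{nm}={}&P^\dagger(a,k)\cdots P^\dagger(a-n+1,k)\\
&\times Q^\dagger(a-n,k)\cdots Q^\dagger(a-n,k-m+1)\,\Omega(a-n,k-m),
\end{aligned}\label{psi}
\ee
where the integers $n,m\geq0$ are restricted by
\be
0<\nu<\lambda;\qquad \lambda\equiv a-n;\qquad \nu\equiv k-m-\lambda. \label{ln}
\ee
For these functions $\epsilon=-\lambda^2-\nu^2$ and $r=\lambda^2\nu^2$. Their squared norms are $\|\Omega(\lambda,\lambda+\nu)\|^2$ multiplied by
\[
\prod_{j=1}^n\bigl[(\lambda+j)^2-\lambda^2\bigr]\bigl[(\lambda+j)^2-\nu^2\bigr]\prod_{j=1}^m\bigl[(\lambda+\nu+j)^2-(\lambda+\nu)^2\bigr]\bigl[(\lambda+\nu+j)^2-(\lambda-\nu)^2\bigr].
\]
All factors are positive, so none of the $\psi_{nm}$ vanishes. The pair $(\epsilon,r)$ determines $(n,m)$, so they are mutually orthogonal. We arrive at the following statement.

{\it For $a,k\geq-1/2$, the functions (\ref{psi}), (\ref{ln}) form an orthogonal basis of the space of all bound states of $H(a,k)$. Their energies are}
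\be
\epsilon_{nm}=-(a-n)^2-(k-m-a+n)^2. \label{eps}
\ee

It remains to consider the real couplings $k(k+1)<-1/4$, i.e.\ $k=-1/2+i\sigma$ with $\sigma\neq0$. The estimates of II still hold, and so does the polynomial identity (\ref{int}). For a bound state $\psi$, the function $\phi=Q(a,k)\psi\in\cS$ solves $H(a,k-1)\phi=\epsilon\phi$. Since ${\rm Im}\,k(k-1)=-2\sigma$, the imaginary part of $\langle\phi,(H(a,k-1)-\epsilon)\phi\rangle=0$ gives $\phi=0$. The same is true for $k^*$, and subtraction gives $(N+\tau)\psi=0$. The general solution of this equation is $\psi=f(u+v)\cosh Y$. It is not normalizable unless $f=0$, because $dX\,dY=d\ln(u+v)\,dY$. Together with (\ref{ln}), this shows that there are no bound states whenever $k(k+1)\leq0$.

\section{Models with effective mass}

The potential (\ref{pot}) is linear in its couplings. This suggests taking in (\ref{init})
\be
\begin{aligned}
M=\mu&=\mu_0+\mu_1w+\mu_2(u-v)+\mu_3(u^2+v^2);\\
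V&=c_0+c_1w+c_2(u-v)+c_3(u^2+v^2).
\end{aligned}\label{fam}
\ee
The eight real constants are subject only to the conditions
\be
\inf M>0;\qquad c_3>0\ \ \text{if}\ \ \mu_3=0. \label{cond}
\ee
The first of them implies that either $\mu_3>0$ or $\mu_2=\mu_3=0$. The mass and the potential $U=V/M-M^{-1/2}\Delta M^{-1/2}$ are real-analytic on the whole plane. By the Liouville theorem, $\ln M$ is not harmonic unless it is constant. Thus none of the nonconstant masses (\ref{fam}) can be reached with $\mu=1$.

The map $\widetilde\Psi\to\Psi=M^{-1/2}\widetilde\Psi$ takes $\mathcal H$ unitarily to $-M^{-1}\Delta+V/M$ in $L^2(Md^2x)$. This is the Schr\"odinger operator of the complete metric $M\,d\vec x^{\,2}$, with a smooth potential bounded below. Such operators are essentially self-adjoint on $C_0^\infty$ \cite{chernoff}. The bound states are therefore exactly the solutions of (\ref{init}) with $\int M|\Psi|^2d^2x<\infty$, where
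\be
F=f_0+f_1w+f_2(u-v)+f_3(u^2+v^2);\qquad f_j\equiv c_j-E\mu_j. \label{F}
\ee

\medskip
{\bf I. Energies with $f_3>0$.} Replace $u,v$ by the variables $2\sqrt{f_3}\,u$, $2\sqrt{f_3}\,v$, which amounts to a translation, and interchange them if $f_2>0$. Then (\ref{init}) becomes $H(a,k)\Psi=-f_0\Psi$ with
\be
a(E)=\frac{|f_2|}{2\sqrt{f_3}}-\frac12;\qquad k(E)=\frac{\sqrt{1-2f_1}-1}{2}. \label{ak}
\ee
Since $c\leq M\leq C\rho^2$ and all $L^2$ solutions belong to $\cS$, normalizability with and without the weight $M$ is the same. The result of Section 3 applies directly.

\medskip
{\bf II. Energies with $f_3\leq0$.} We show, by an argument of Kato's type \cite{kato}, that there are no bound states here. This case requires $\mu_3>0$, so a bound state satisfies $\rho\Psi\in L^2$, and then $\nabla\Psi\in L^2$ by (\ref{cut}). We may take $\Psi$ real.

If $f_2=f_3=0$, then $F$ depends only on $Y$. The Fourier transform in $X$ gives $\Psi=0$, because a one-dimensional operator has at most countably many eigenvalues. Otherwise, after interchanging $x_1$ and $x_2$ if necessary, $-\p_1F\geq ce^{x_1}$ for all $x_2$ and all large $x_1$. Define the integrable functions
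\[
J(x_1)=\int\Psi^2dx_2;\qquad T(x_1)=\int\bigl[(\p_1\Psi)^2-(\p_2\Psi)^2-F\Psi^2\bigr]dx_2.
\]
Equation (\ref{init}) gives, in the sense of distributions,
\[
T'=-\int(\p_1F)\Psi^2dx_2;\qquad J''=4\int(\p_1\Psi)^2dx_2-2T.
\]
For large $x_1$, the function $T$ is nondecreasing and integrable, so that $-T(x_1)\geq c\int_{x_1}^\infty e^tJ(t)\,dt$. By the Cauchy--Schwarz inequality, $(\ln J)''\geq-2T/J\geq0$ wherever $J>0$.

Suppose that $J>0$ at one such large point. By convexity, $(\ln J)'$ is bounded below from that point on, and $J$ stays positive. It follows that $-T\geq c'e^{x_1}J$, and hence $(\ln J)''\geq2c'e^{x_1}$. This contradicts the integrability of $J$. So $\Psi$ vanishes on a half-plane, and by analyticity everywhere.

\medskip
{\bf III. Absence of separation.} Let $f_1f_3\neq0$, and suppose that (\ref{BD}) holds on some open set. The criterion is conformally invariant, so we may use $z=X+iY$. We regard $z$ and $z'=z^*$ as independent complex variables. The function $F$ is meromorphic in them, with
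\[
w=\frac{1}{4\cos^2\frac{z-z'}{2}};\qquad u^2=e^{\kappa z+\kappa^*z'};\qquad v^2=e^{\kappa^*z+\kappa z'};\qquad\kappa=1-i,
\]
and (\ref{BD}) holds on a product of two small discs.

First, $R$ is entire. Let $z_1$ be a point on its circle of convergence. The function $F(z_1,\cdot)$ has poles and so is not identically zero. We can thus fix $z'$ in its disc with $F(z_1,z')\neq0,\infty$. Then (\ref{BD}) is an inhomogeneous linear equation for $R$, regular at $z_1$, and $R$ continues through $z_1$. Since $z_1$ is arbitrary, the radius of convergence is infinite. The same holds for $\widetilde R$.

Second, the fourth order poles of (\ref{BD}) on the lines $z'-z=(2j+1)\pi$ must cancel. This gives $R(z)=\widetilde R(z+(2j+1)\pi)$ for all integers $j$. Hence both functions have period $2\pi$.

Third, shift $z$ and $z'$ by $2\pi j$, divide (\ref{BD}) by $e^{4\pi j}$, and let $j\to\infty$. Only the term $f_3(u^2+v^2)$ survives. With $L_\kappa=(\p+\kappa)(\p+2\kappa)$, the result is
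\be
e^{2iz'}\bigl[L_\kappa R(z)-L_{\kappa^*}\widetilde R(z')\bigr]+e^{2iz}\bigl[L_{\kappa^*}R(z)-L_\kappa\widetilde R(z')\bigr]=0. \label{last}
\ee
Expand both functions in Fourier series, $R=\sum R_je^{ijz}$. For $j\neq0,2$, the coefficient of $e^{ijz+2iz'}$ in (\ref{last}) is $(ij+\kappa)(ij+2\kappa)R_j$. The coefficient of $e^{4iz}$ is $(2i+\kappa^*)(2i+2\kappa^*)R_2$. Therefore $R$ is a constant, and $\widetilde R=R$. Now (\ref{last}) gives $(\kappa^2-\kappa^{*2})R=0$, contrary to $R\neq0$.

The same proof applies to $M$ in place of $F$. If an equation with mass $M$ and any potential separates in coordinates independent of $E$, then the coefficient of $E$, namely $M$, must itself satisfy (\ref{sep}). This is impossible for $\mu_1\mu_3\neq0$.

\medskip
Collecting I--III, we obtain the main result.

{\it For the models (\ref{fam}), (\ref{cond}), a real number $E$ is an eigenvalue of $\mathcal H$ if and only if $f_3>0$, $f_1<0$, and there exist integers $n,m\geq0$ such that
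\be
\lambda^2+\nu^2=c_0-E\mu_0;\qquad 0<\nu<\lambda, \label{main}
\ee
where $\lambda=a(E)-n$ and $\nu=k(E)-m-\lambda$, with $a(E),k(E)$ from (\ref{ak}). The functions $M^{1/2}\psi_{nm}$, taken at these parameters and in the variables of step I, form a basis of the eigenspace.

At every eigenvalue, and more generally whenever $f_1f_3\neq0$, Eq.(\ref{pdm}) does not separate in any coordinates on any open set. If $\mu_1\mu_3\neq0$, no potential at all makes the problem with mass $M$ separable.}

\section{Examples}

{\bf I.} For $M=1$ we return to the potential (\ref{pot}) with levels (\ref{eps}). Their number is finite, and it grows without bound as $a\to\infty$ with $k=3a/2$. For $a>0$, the functions $u^ae^{-u/2}e^{i\omega x_2}$, cut off to long intervals receding to $x_2=-\infty$, form Weyl sequences with energy $\omega^2-a^2$. So the essential spectrum contains $[-a^2,\infty)$, and all levels with $\lambda^2+\nu^2<a^2$ are embedded in it.

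\medskip
{\bf II.} Let the mass differ from unity only near a straight layer:
\be
M=1+\frac{\beta}{\cosh^2Y},\quad\beta>-1;\qquad V=W-2\gamma w,\quad a>0. \label{ex2}
\ee
This mass lies between two positive constants. The effective potential is
\[
U=\frac{V}{M}+\frac{4\beta w(1-6w)}{M^2}-\frac{24\beta^2w^2(1-4w)}{M^3}.
\]
Here $a$ does not depend on $E$, while $k(k+1)=\gamma+2\beta E$. Put
\[
\lambda=a-n>0;\qquad \ell=\lambda+m+\tfrac12;\qquad d=\gamma+\tfrac14-\ell^2-2\beta\lambda^2.
\]
Then (\ref{main}) becomes $E=-\lambda^2-\nu^2$ together with $(1+2\beta)\nu^2+2\ell\nu=d$. The left side of the last equation increases on $0\leq\nu\leq\lambda$. The complete point spectrum is therefore
\be
E_{nm}=-\lambda^2-\frac{d^2}{\bigl(\ell+\sqrt{\ell^2+(1+2\beta)d}\,\bigr)^2};\qquad 0<d<(1+2\beta)\lambda^2+2\ell\lambda. \label{E2}
\ee
For instance, $\beta=1/2$, $a=2$, $\gamma=17$ give exactly three bound states:
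\[
E_{00}=-5;\qquad E_{01}=-\frac{85-7\sqrt{57}}{8};\qquad E_{12}=-\frac54.
\]
The ground state is $M^{1/2}\Omega(2,3)$. The Weyl sequences of Example I still apply, so the last level is embedded in the continuum.

\medskip
{\bf III.} A mass which admits no separable potential is
\be
M=1+w+\tfrac14(u^2+v^2),\qquad\text{taken with}\qquad V=5-24w-(u-v). \label{ex3}
\ee
Bound states require $E<0$, and
\[
a=\frac{1}{\sqrt{-E}}-\frac12;\qquad k=\frac{\sqrt{49+2E}-1}{2}<3.
\]
Condition (\ref{main}) implies $k-m>\sqrt{5-E}$. This forces $m=0$ and $E>E_*\equiv(4\sqrt{22}-44)/9$. On the interval $E_*<E<0$ it is equivalent to
\be
\frac{1}{\sqrt{-E}}=n+\frac12+\frac12\Bigl(k+\sqrt{10-2E-k^2}\Bigr). \label{E3}
\ee
The left side increases from a value below $1$ to infinity. The right side decreases and stays above $n+5/2$. Hence there is exactly one level $E_n$ for each $n=0,1,2,\ldots$, and there are no others. The levels form an infinite Coulomb-like series, with $(-E_n)^{-1/2}=n+5/2+o(1)$.

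\section{Conclusions}

With energy-dependent couplings and a regular nonseparable initial potential, point transformations yield two-dimensional PDM models which are analytic on the whole plane and cannot be separated in any coordinates. Their bound states are all obtained from the single integral (\ref{Om}) by differential operators. The energies are the roots of the algebraic condition (\ref{main}), and they are given in closed form for the bounded masses (\ref{ex2}). The proof of completeness rests on the sign argument (\ref{HF}), which does not distinguish isolated levels from embedded ones. The scattering states of these models have not been constructed here.

\end{document}
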